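# Bessel models for SO(2n+1): explicit formulas, test vectors and local periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitale determined the Bessel models of the Steinberg representation of $\mathrm{PGSp}_4=\mathrm{SO}_5$ and computed their Iwahori-fixed vectors. We extend this to every rank and to every representation generated by Iwahori-fixed vectors, with no restriction on the torus, its character or the residue characteristic. We compute the local Bessel period of the Steinberg representation in all cases. For representations of arbitrary depth, we show that Bessel functions equal shifted Whittaker functions once the conductor of the character passes an explicit bound.

## 1. Introduction

A Bessel model of split $\mathrm{SO}_{2n+1}(F)$, with $F$ a $p$-adic field, depends on an étale quadratic algebra $L$ and a character $\Lambda$ of $L^\times/F^\times$. For $n=2$ and unramified quadratic twists of the Steinberg representation, the main theorem of Pitale [Pi] decides existence and uniqueness of the model. It also decides when the Iwahori-fixed vector is a test vector, by means of an explicit formula.

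**Previous results.**

* Uniqueness is known in general [AGRS, GGP]. Existence is decided for generic $L$-packets by the local Gross–Prasad conjecture [W2, MW], and for $n=2$ in [PT, RS2].
* For $n=2$, test vectors or formulas are known for spherical vectors [Su], the Steinberg representation [Sa, Pi], Siegel-parahoric fixed vectors [PS], and simple supercuspidals [PSS]. Local periods are computed in special cases in [DPSS, HY, PSS].
* For $\mathrm{GL}_2$, File, Martin and Pitale [FMP] show that a translate of the newvector is a test vector when $\Lambda$ is sufficiently ramified.
* For general $n$, the spherical Bessel function and its local period are known for unramified data [BFF, Li]. Following Brubaker, Bump and Friedberg [BBF], Chan and Savin [CS] determined the Iwahori component of the Bessel space when $L$ is a field, $\Lambda$ is unramified and $p$ is odd.

**Results of this paper.** Theorems A–D hold for all $n\ge2$ and all $p$.

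* Theorem A identifies Bessel functions with Whittaker functions, for representations of any depth and $\Lambda$ of large conductor. It gives an analogue of the test vector theorem of [FMP] for every generic representation of $\mathrm{PGSp}_4$.
* Theorem B determines the Iwahori component for every $L$ and $\Lambda$. It goes beyond [CS] by including split $L$, ramified $\Lambda$, and $p=2$.
* Theorem C is Pitale's theorem in every rank. Its existence and uniqueness assertions also follow from the general results above; the formula and test vectors are new for $n>2$.
* Theorem D evaluates local periods, including that of the Steinberg representation for every $L$ and every unitary $\Lambda$.

## 2. Notation and statements

Let $F$ be a non-archimedean local field of characteristic zero, with $\mathfrak o,\mathfrak p,\varpi,q,\mathrm{val}$ as usual. Let $\psi$ be a character of $F$ that is trivial on $\mathfrak p$ but not on $\mathfrak o$.

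Let $G=\mathrm{SO}_{2n+1}(F)$ be split, $n\geq2$, with Borel subgroup $AN$, where $A=(F^\times)^n$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=\epsilon_n$. Fix Chevalley parametrizations $u_\alpha$ of the root groups. Define the character $\psi_N$ of $N$ by $\psi_N(u_{\alpha_i}(y))=\psi(y)$.

### The Bessel subgroup

Let $MU$ be the standard parabolic subgroup with $M=(F^\times)^{n-1}\times G_1$ and $G_1=\mathrm{PGL}_2(F)$. In $G_1$ we have $\mathbf u(y):=u_{\epsilon_n}(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ and $\varpi^{\epsilon_n}=\mathrm{diag}(\varpi,1)$.

Let $y_1,\dots,y_{n-2},y_+,y_0,y_-:U\to F$ be the coordinates of the roots $\alpha_1,\dots,\alpha_{n-2}$, $\epsilon_{n-1}+\epsilon_n$, $\epsilon_{n-1}$, $\alpha_{n-1}$. They are homomorphisms. With suitable signs, $g\in G_1$ acts on $\mathbf y=\left(\begin{smallmatrix}y_+&y_0\\y_0&y_-\end{smallmatrix}\right)$ by $\det(g)^{-1}g\,\mathbf y\,{}^tg$, as in $\mathrm{PGSp}_4$.

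Write $\mathfrak o_L=\mathfrak o[\xi]$ with $\xi^2-b\xi+a=0$. If $L$ is ramified, take $\xi$ to be a uniformizer. If $L$ is split, take $a=0$ and $b=1$. Put
$$y_{n-1}=ay_++by_0+y_-,\qquad \theta=\psi(y_1+\dots+y_{n-1}).$$
Every nondegenerate character of $U$ is $M$-conjugate to such a $\theta$.

Embed $T=L^\times/F^\times$ in $G_1$ by $\xi\mapsto\left(\begin{smallmatrix}b&1\\-a&0\end{smallmatrix}\right)$. Then $T$ fixes $\theta$. Put $R=TU$ and $\chi=\Lambda\otimes\theta$. A *Bessel functional* on $\pi$ is an element $\beta\in\mathrm{Hom}_R(\pi,\chi)$, and $v$ is a *test vector* if $\beta(v)\ne0$.

For $k\ge0$, let $T_k$ be the image of $(\mathfrak o+\mathfrak p^k\xi)^\times$ in $T$. For $k\ge1$ it consists of the elements $\mathbf t(y)=1+y\xi$ with $y\in\mathfrak p^k$. The *conductor* $c$ of $\Lambda$ is the least $k$ with $\Lambda|_{T_k}=1$.

### Alcoves

The group $\widetilde W=N_G(A)/A(\mathfrak o)=\mathbb Z^n\rtimes W$ acts on $\mathbb R^n$, with $\varpi^\lambda$ translating by $\lambda$. It is generated by the reflections in the *thick* walls $\alpha(x)\in\mathbb Z$ and the *thin* walls $x_i\in\frac12+\mathbb Z$. It acts simply transitively on the alcoves cut out by these walls. Let
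$$C=\{\tfrac12>x_1>\dots>x_n>0\}.$$
The simple reflections are $s_0$, in $x_1=\frac12$, and $s_i$, in $\alpha_i=0$.

We identify $w$ with the alcove $wC$, so inequalities in $x$ define subsets of $\widetilde W$. A *panel* is a codimension one face of an alcove. Let $\ell(w)$ be the number of thick walls between $C$ and $wC$, and put
$$h(w)=\sum_{\alpha>0}\lfloor\alpha(x)\rfloor\qquad(x\in wC).$$

Put $A_0=A(\mathfrak o)$ and $A_r=(1+\mathfrak p^r)^n$ for $r\ge1$. For $x\in\mathbb R^n$ and an integer $r\ge0$, the Moy–Prasad group is
$$G_{x,r}=\langle A_r,\ u_\alpha(y):\mathrm{val}(y)\ge\alpha(x)+r\rangle .$$
Put $J_r=G_{x,r}$ for $x\in C$. Then $I=J_0$ is an Iwahori subgroup. The $J_r$ are normal in $I$, are normalized by $s_0$, and form a neighbourhood basis of $1$. Write $I_w=wIw^{-1}$.

Let $\mathcal F\subset\widetilde W$ be defined by $x_n>0$, $x_n>-\frac12$ or $x_n>-1$, according as $L$ is inert, ramified or split. By Lemma 1 below, $\mathcal F$ represents $R\backslash G/I$.

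### Representations of arbitrary depth

Suppose $c\ge1$. The map $y\mapsto\Lambda(\mathbf t(y))$ is a character of $\mathfrak p^{\lceil c/2\rceil}$. Write it as $\psi(y/\gamma)$ with $\mathrm{val}(\gamma)=c-1$, and put $d=(\gamma,\dots,\gamma)\in A$.

**Theorem A.** *Let $\pi$ be a smooth representation generated by $\pi^{J_r}$, and suppose $c\ge2r+1$. There is an isomorphism*
$$\mathrm{Hom}_N(\pi,\psi_N)\xrightarrow{\ \sim\ }\mathrm{Hom}_R(\pi,\chi),\qquad \mathcal W\mapsto\beta,$$
*such that*
$$\beta(\pi(dw)v)=\mathcal W(\pi(w)v)$$
*for all $v\in\pi^{J_r}$ and all $w\in N_G(A)$ with $dw\in\mathcal F$.*

This formula determines $\beta$ on all of $\pi$. Put $\sigma=(c+n-1,\dots,c+1,c)$.

**Corollary.** *Let $\pi$ be irreducible and generic.*

1. *Suppose $\pi$ is unramified, with spherical vector $v$ and Satake parameter $s_\pi\in\mathrm{Sp}_{2n}(\mathbb C)$, and $c\ge1$. Then there is a Bessel functional with*
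$$\beta(\pi(\varpi^{\sigma+\mu})v)=\delta_{AN}^{1/2}(\varpi^\mu)\,\mathrm{tr}(s_\pi\mid V_\mu)$$
*for all dominant $\mu$, where $V_\mu$ has highest weight $\mu$.*
2. *Suppose $n=2$. Let $v$ be the paramodular newvector of $\pi$, of level $\mathfrak p^f$. If $c\ge2\lfloor f/2\rfloor+1$, then $\pi$ has a Bessel model and $\pi(\varpi^\sigma)v$ is a test vector.*

### The Iwahori component

Let $\mathcal H$ be the Iwahori–Hecke algebra, with basis $E_w=1_{IwI}$, and put $E_i=E_{s_i}$. Thus $E_0^2=1$ and $(E_i-q)(E_i+1)=0$ for $i\ge1$.

We use the alcove walk elements $Y_w\in\mathcal H^\times$ (cf. [Ra]). They are determined by
$$Y_1=1,\qquad Y_{ws_0}=Y_wE_0,\qquad Y_{ws}=q^{-1}Y_wE_s\ \text{ if }h(ws)=h(w)+1,\tag{1}$$
for simple reflections $s$. Explicitly, $Y_w=q^{-h(w)}E_y^{-1}E_{yw}$ for any sufficiently dominant translation $y$. The recursion gives $Y_{\varpi^\lambda w}=Y_{\varpi^\lambda}Y_w$.

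In each of four cases we define a region $\mathcal D\subset\mathcal F$, an alcove $g_0\in\mathcal D$, a right ideal $\mathcal J\subset\mathcal H$, and elements $b_w\in\mathcal H$ for $w\in\mathcal D$.

| Case | $\mathcal D$ | $g_0$ | $s_*$ | $\varepsilon(E_{s_*})$ |
|---|---|---|---|---|
| (I) $c\ge1$ | $x_1>\dots>x_n>c-1$ | $\varpi^{(c-1,\dots,c-1)}$ | $s_n$ | $-1$ |
| (II) $c=0$, inert | $x_1>\dots>x_n>0$ | $1$ | $s_n$ | $q$ |
| (III) $c=0$, ramified | $x_1>\dots>x_n>-\frac12$ | $x\mapsto(-x_n,\dots,-x_1)$ | $s_0$ | $\Lambda(\xi)=\pm1$ |

In these three cases let $W_*=\langle s_1,\dots,s_{n-1},s_*\rangle$. Let $\varepsilon$ be the character of its Hecke algebra with the tabulated value and with $\varepsilon(E_i)=-1$ for $1\le i<n$. Let $\mathcal J$ be generated by the elements $E_w-\varepsilon(E_w)$ for $w\in W_*$. Put $b_w=Y_{g_0}^{-1}Y_w$.

**Case (IV):** $c=0$ and $L$ is split. Let $\mathcal D=\mathcal D^+\sqcup\mathcal D^-$, where
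$$\mathcal D^+=\{x_1>\dots>x_n>0\},\qquad \mathcal D^-=\{x_1>\dots>x_{n-1}>0>x_n>-1\}.$$
Let $g_0=s_n\cdots s_1\in\mathcal D^-$. Put
$$\tau=\varpi^{-1}\xi+(1-\xi),\qquad z=\Lambda(\tau),\qquad e=\varpi^{-\epsilon_n},\qquad X=z^{-1}Y_e.$$
Let $\mathcal J$ be generated by
$$E_i+1\ \ (1\le i\le n-2),\quad (q-X)(E_{n-1}+1),\quad (1-X)(E_n+1),\quad E_n^{-1}E_{n-1}^{-1}(E_n+1).\tag{2}$$
Put $b_w=Y_w$ on $\mathcal D^-$ and $b_w=\frac{q-X}{q-1}Y_w$ on $\mathcal D^+$.

**Theorem B.** *Let $\pi$ be a smooth representation generated by $\pi^I$. There is an isomorphism*
$$(\pi^I/\mathcal J\pi^I)^*\xrightarrow{\ \sim\ }\mathrm{Hom}_R(\pi,\chi),\qquad\phi\mapsto\beta,$$
*such that, for $v\in\pi^I$,*
$$\beta(\pi(w)v)=\phi(b_wv)\quad(w\in\mathcal D),\qquad \beta(\pi(w)v)=0\quad(w\in\mathcal F\smallsetminus\mathcal D).$$
*In particular, every nonzero Bessel functional has a test vector in $\pi(g_0)\pi^I$.*

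### The Steinberg representation

Let $\Omega$ be an unramified character of $F^\times$ with $\omega:=\Omega(\varpi)=\pm1$. Let $\Omega\mathrm{St}$ be the twist of the Steinberg representation by $\Omega$ composed with the spinor norm. Its $I$-fixed vectors form a line $\mathbb Cv_0$, and $E_wv_0=\kappa(w)v_0$. Here $\kappa$ is the character of $\widetilde W$ with $\kappa(s_0)=-\omega$ and $\kappa(s_i)=-1$ for $i\ge1$.

**Theorem C.** *The space $\mathrm{Hom}_R(\Omega\mathrm{St},\chi)$ is zero if $L$ is a field and $\Lambda=\Omega\circ N_{L/F}$. Otherwise it is one-dimensional. In that case, up to a scalar, $B(g)=\beta(gv_0)$ vanishes on $\mathcal F\smallsetminus\mathcal D$, and for $w\in\mathcal D$*
$$B(w)=\kappa(w)\,q^{-h(w)}\cdot\begin{cases}\dfrac{1-\omega z^{-1}}{1-q^{-1}}&\text{in case (IV) with }w\in\mathcal D^+,\\[2mm] 1&\text{otherwise.}\end{cases}$$
*Thus $g_0v_0$ is always a test vector. The vector $v_0$ is a test vector if and only if $c\le1$ and, in case (IV), $z\ne\omega$.*

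For $n=2$ this recovers the theorem of [Pi], after a conjugation that accounts for the conductor of $\psi$.

### Local periods

Let $\pi$ be irreducible and tempered, and let $\Lambda$ be unitary. Put $U(k)=\{u\in U:y_1,\dots,y_{n-1}\in\mathfrak p^{-k}\}$. By [W2, §§4.3, 5.1], the integral
$$\mathcal P(v,v')=\int_{TU(k)}\langle\pi(\rho)v,v'\rangle\,\chi(\rho)^{-1}d\rho$$
converges absolutely and is independent of $k$ for large $k$. This is the local integral in the refined Gross–Prasad formula [Li], and so, for $n=2$, in the generalized Böcherer formula [FM].

Put $t=q^{-1}$ and $V_0=\mathrm{vol}(R\cap I_{g_0})$. With $[m]_t=1+t+\dots+t^{m-1}$, put
$$\Pi_j=[n]_t!\,\prod_{i=0}^{n-1}(1+t^{i+j}).$$

**Theorem D.**

1. *In cases (I), (II), (III), put $j=1,-1,0$ respectively. Let $p_\varepsilon$ be the orthogonal projection of $\pi^I$ onto its $\varepsilon$-eigenspace. Then for $v,v'\in\pi^I$,*
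$$\mathcal P(\pi(g_0)v,\pi(g_0)v')=V_0\,\Pi_j\,\langle p_\varepsilon v,v'\rangle .$$
2. *Suppose $\pi=\Omega\mathrm{St}$ has a Bessel model, and $\|v_0\|=1$. Then $\mathcal P(g_0v_0,g_0v_0)$ equals $V_0\Pi_1$ in case (I), $V_0\Pi_0$ in case (III), and*
$$V_0\,\Pi_1\,\frac{1-q^{-1}}{|1-\omega zq^{-n}|^2}$$
*in case (IV).*

## 3. Double cosets and the universal module

The vertices of the tree of $G_1$ are homothety classes of lattices in $F^2$. Identify $L$ with $F^2$ by $x+y\xi\mapsto{}^t(y,x)$; this is compatible with the embedding of $T$. The vertex $k\in\mathbb Z$ of the standard apartment is then the class of $\mathfrak o+\mathfrak p^k\xi$. For $k\ge0$ its stabilizer in $T$ is $T_k$.

Call the subtree spanned by the $T$-orbit of $0$ the *core*.

* If $L$ is inert, then $T=T_0$ and the core is the vertex $0$.
* If $L$ is ramified, then $T=T_0\sqcup\xi T_0$. The core is the edge $[-1,0]$, which $\xi$ reverses.
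* If $L$ is split, then $T=T_0\times\tau^{\mathbb Z}$. The core is a line meeting the standard apartment in $(-\infty,0]$, and $\tau$ translates it, sending $0$ to $-1$.

The index $[T_0:T_1]$ is $q+1$, $q$, $q-1$ respectively, and $[T_k:T_{k+1}]=q$ for $k\ge1$. Hence, for every $k\geq 0$, the group $T_k$ is transitive on the edges at $k$ leading away from the core. So the half-edges in $(0,\infty)$, $(-\frac12,\infty)$, $(-1,\infty)$ respectively represent the $T$-orbits of half-edges.

**Lemma 1.** *We have $G=\bigsqcup_{w\in\mathcal F}RwI$. For $w\in\mathcal F$ and $x\in wC$,*
$$R\cap I_w=T_{\lceil x_n\rceil}\prod_{\alpha>0,\ \alpha\ne\epsilon_n}u_\alpha(\mathfrak p^{\lceil\alpha(x)\rceil}).$$

*Proof.* Let $\widetilde W_1\subset\widetilde W$ be the extended affine Weyl group of $G_1$. It acts only on $x_n$, and the alcoves with $0<x_n<\frac12$ represent $\widetilde W_1\backslash\widetilde W$. The decomposition $G=\bigsqcup_{w\in\widetilde W}NwI$ and its analogue for $G_1$ give
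$$G=\bigsqcup_{w:\ 0<x_n<1/2}UG_1wI.$$

The Iwahori factorization gives $UG_1\cap I_w=(U\cap I_w)(G_1\cap I_w)$. Here $G_1\cap I_w$ is the stabilizer of the half-edge containing $x_n$. So $U\backslash UG_1wI/I$ is, as a $G_1$-set, the set of half-edges of the tree. Both assertions now follow from the description of the $T$-action. ∎

Let $J=J_r$, and let $\eta$ be a character of a closed subgroup $H\subset G$. Let $\mathcal M_H$ be the vector space with generators $[g]$, for $g\in G$, and relations $[hgj]=\eta(h)[g]$ for $h\in H$, $j\in J$.

Call $g$ *relevant* if $\eta$ is trivial on $H\cap gJg^{-1}$. Representatives of the relevant double cosets give a basis of $\mathcal M_H$, and $[g]=0$ for all other $g$. We will use the following immediate fact.

**(V)** If a finite set of cosets $gJ$ is stable under a subgroup of $H$ on which $\eta\neq1$, then the sum of the corresponding $[g]$ is zero.

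The Hecke algebra $\mathcal H(G,J)$ acts on $\mathcal M_H$ on the right by $[g]1_{JxJ}=\sum_{y\in JxJ/J}[gy]$. We use two standard facts, for which see [Bo] when $r=0$ and [Ga, §3] when $r\ge1$.

* The algebra $\mathcal H(G,J)$ is generated by the $1_{kJ}$, $k\in I$, and the $1_{Js_iJ}$, $0\le i\le n$.
* If $\pi$ is generated by $\pi^J$, then $C_c(G/J)\otimes_{\mathcal H(G,J)}\pi^J\to\pi$ is an isomorphism.

Taking $(H,\eta)$-coinvariants in the second statement gives
$$\mathcal M_H\otimes_{\mathcal H(G,J)}\pi^J\ \cong\ \pi_{H,\eta},\qquad [g]\otimes v\mapsto\pi(g)v.\tag{3}$$

Finally, let $s\ne s_0$ be a simple reflection, and put $K_s=I\cup IsI$. Suppose the wall between $w$ and $ws$ is $\alpha=k$, where $\alpha$ is a positive root and $\alpha<k$ on $wC$. Then
$$wK_s=wI\ \sqcup\bigsqcup_{y\in\mathfrak p^k/\mathfrak p^{k+1}}u_\alpha(y)\,wsI.\tag{4}$$

## 4. Proof of Theorem A

Put $\psi'(u)=\psi_N(d^{-1}ud)$ for $u\in N$. Then $\psi'(\mathbf u(y))=\psi(y/\gamma)$, and $\psi'=\psi(y_1+\dots+y_{n-2}+y_-)$ on $U$. We show that $\mathcal M_R$, formed with $\chi$, and $\mathcal M_N$, formed with $\psi'$, are isomorphic Hecke modules.

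A direct multiplication gives
$$\mathbf t(y)=\mathbf u(y)\begin{pmatrix}1+by+ay^2&0\\-ay&1\end{pmatrix}.$$
Therefore
$$\mathbf t(y)\in\mathbf u(y)\,G_{x,r}\qquad\text{if }y\in\mathfrak p^{r+1}\text{ and }x_n\ge-1.\tag{5}$$
Let
$$\mathcal E=\{\alpha_i(x)>-r\ \text{ for }i<n,\quad x_n>c-1-r\}.$$
Since $c\ge2r+1$, we have $x_n>0$ and $x_{n-1}>0$ on $\mathcal E$. In particular $\mathcal E\subset\mathcal F$.

**Step 1: support.** Suppose a point $x$ violates one of the strict inequalities defining $\mathcal E$. We claim that $\psi'\ne1$ on $N\cap G_{x,r}$. We also claim that $\chi\ne1$ on $R\cap G_{x,r}$, provided $x$ lies in the closure of an alcove of $\mathcal F$.

If $\alpha_i(x)\le-r$ for some $i<n$, then $u_{\alpha_i}(\mathfrak o)\subset G_{x,r}$, which proves both claims.

If $x_n\le c-1-r$, then $\mathbf u(\mathfrak p^{c-1})\subset G_{x,r}$, which proves the first claim. For the second it suffices to show $T_{c-1}\subset G_{x,r}$. When $c\ge2$ we have $c-1\ge r+1$, so this follows from (5). When $c=1$ we have $r=0$ and $x_n$ lies in the core, which $T_0$ fixes pointwise. So again $T_0\subset G_{x,0}$.

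The group $wJw^{-1}$ fixes every coset in $wI/J$. Hence each of the two modules is the direct sum, over $w\in\mathcal E$, of the span of the $[g]$ with $g\in wI$.

**Step 2: a linear isomorphism.** Let $w\in\mathcal E$, and put $k=\lceil x_n\rceil\ge c-r$ for $x\in wC$. The coordinates $y_+$ and $y_0$ lie in $\mathfrak p$ on $U\cap I_w$, so
$$\theta=\psi'\quad\text{on }U\cap I_w.\tag{6}$$
Consider the bijection
$$R\cap I_w\to N\cap I_w,\qquad u\,\mathbf t(y)\mapsto u\,\mathbf u(y)\qquad(u\in U\cap I_w,\ y\in\mathfrak p^k).$$
It carries $\chi$ to $\psi'$, by (6) and because $k\ge\lceil c/2\rceil$. It preserves cosets modulo $wJw^{-1}$, by (5) and because $k\ge r+1$.

The $w$-summands of $\mathcal M_R$ and $\mathcal M_N$ are the twisted coinvariants of $\mathbb C[wI/J]$ under these two groups. They are therefore the same quotient of $\mathbb C[wI/J]$. We obtain a linear isomorphism $\Theta:\mathcal M_R\to\mathcal M_N$ with
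$$\Theta[g]=[g]\qquad(g\in wI,\ w\in\mathcal F),$$
both sides being zero when $w\notin\mathcal E$. It commutes with $1_{kJ}$ for $k\in I$.

**Step 3: simple reflections.** Let $w\in\mathcal E$ and $g\in wI$. We compare $[g]1_{JsJ}$ in the two modules. For $s=s_0$ it equals $[gs_0]$ in both, and $ws_0\in\mathcal E$ because $\mathcal E$ is bounded by thick walls. Now let $s\ne s_0$.

*Suppose $ws\in\mathcal E$.* It suffices to show $\Theta[g']=[g']$ for all $g'\in wK_s$. This statement is symmetric in $w$ and $ws$, so we may assume that (4) holds. We must treat $g'=u_\alpha(y)g''$ with $y\in\mathfrak p^k$ and $g''\in wsI$.

If $\alpha\ne\epsilon_n$, then $u_\alpha(y)\in U\cap I_w$, and (6) gives the result. If $\alpha=\epsilon_n$, then $k\ge c-r$, and (5) gives $\mathbf u(y)g''J=\mathbf t(y)g''J$. Hence $[g']=\psi(y/\gamma)[g'']$ in both modules.

*Suppose $ws\notin\mathcal E$.* Let $p$ be an interior point of the panel between $w$ and $ws$. By Step 1, (V) applies in both modules to any finite set of cosets stable under $G_{p,r}$.

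If $r=0$, then $G_{p,0}=wK_sw^{-1}$, so $[g]1_{JsJ}=-[g]$ in both modules.

If $r\ge1$, then $J'=w^{-1}G_{p,r}w$ is normal in $K_s$. It equals $J\cdot sJs^{-1}$ by the Iwahori factorization. So $gJsJ=gJ's=G_{p,r}\,gs$, and $[g]1_{JsJ}=0$ in both modules.

Thus $\Theta$ is an isomorphism of Hecke modules. By (3) it induces $\pi_{R,\chi}\cong\pi_{N,\psi'}$. The map $\mathcal W\mapsto\mathcal W\circ\pi(d)^{-1}$ identifies $\mathrm{Hom}_N(\pi,\psi_N)$ with $\mathrm{Hom}_N(\pi,\psi')$. This proves Theorem A. ∎

*Proof of the Corollary.* Put $\nu=(n,\dots,1)$, so that $d\varpi^\nu\in\varpi^\sigma A_0$. The functional $\mathcal W\circ\pi(\varpi^\nu)$ is a Whittaker functional for an additive character of conductor $\mathfrak o$. Part 1 is therefore Theorem A with $r=0$, combined with the Casselman–Shalika formula [CaS].

For part 2, put $p=(-f/2,-f/2)$ and $r=\lfloor f/2\rfloor$. The paramodular group of level $\mathfrak p^f$ contains $A_0$. It also contains $u_\alpha(y)$ whenever
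$$\mathrm{val}(y)\ge\alpha(p)\ \ (\alpha\text{ long}),\qquad \mathrm{val}(y)\ge\alpha(p)+f/2\ \ (\alpha\text{ short}).$$
So it contains $G_{x,r}$ for generic $x$ near $p$. Thus $v\in\pi(w)\pi^{J_r}$, where $x\in wC$.

Since $c>f/2$, we have $d\varpi^\nu w\in\mathcal F$. Theorem A gives
$$\beta(\pi(\varpi^\sigma)v)=\mathcal W(\pi(\varpi^\nu)v).$$
The right side is the value at $1$ of the Whittaker newform. Up to a nonzero factor, this value is the constant term in $q^{-s}$ of the newform's zeta integral [RS1, §4.1]. That integral is a nonzero multiple of $L(s,\pi)$ [RS1, Theorem 7.5.4], so the value is nonzero. ∎

## 5. Proofs of Theorems B and C

Now take $J=I$ and $\mathcal M=\mathcal M_R$. By Lemma 1, an alcove $w\in\mathcal F$ is relevant exactly when
$$x_1>\dots>x_n,\qquad x_{n-1}>-\mathrm{val}(b),\qquad x_{n-1}+x_n>-\mathrm{val}(a),\qquad\lceil x_n\rceil\ge c.$$
In each of the four cases this says $w\in\mathcal D$. So $\{[w]:w\in\mathcal D\}$ is a basis of $\mathcal M$. By (3), and because $b_{g_0}$ is invertible, Theorem B follows from the next result.

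**Proposition 2.** *There is an isomorphism of right $\mathcal H$-modules $\mathcal H/\mathcal J\to\mathcal M$ sending $b_w$ to $[w]$ for all $w\in\mathcal D$.*

We first record three rules. Let $w\in\mathcal D$, and let $s\ne s_0$ be a simple reflection.

* **(a)** $[w]E_0=[ws_0]$.
* **(b)** Suppose $ws\in\mathcal D$ and $h(ws)=h(w)+1$. In case (IV), suppose also that the wall crossed is not $x_n=0$. Then $[w]E_s=q[ws]$.
* **(c)** Suppose the wall between $w$ and $ws$ is $x_i=x_{i+1}$, or $x_n=c-1$ in case (I), or $x_{n-1}=0$ in case (IV). Then $[w](E_s+1)=0$.

Rule (a) is clear.

For (b), the character $\chi$ is trivial on $R\cap I_w$, and this group is transitive on $wIsI/I$. Transitivity follows from (4) if $\alpha\ne\epsilon_n$, and from $[T_k:T_{k+1}]=q$ if $\alpha=\epsilon_n$.

Rule (c) follows from (V), because $wK_sw^{-1}$ contains $u_{\alpha_i}(\mathfrak o)$, $T_{c-1}$ or $u_{\epsilon_{n-1}}(\mathfrak o)$ respectively.

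### Cases (I)–(III)

We claim that $[g_0]E_s=\varepsilon(E_s)[g_0]$ for each simple reflection $s\in W_*$. This is rule (c), except for $s_*$ in cases (II) and (III). In case (II), $T$ is transitive on the $q+1$ half-edges at $0$, so $[1]E_n=q[1]$. In case (III), $\xi$ reverses the edge $[-1,0]$, so $g_0s_0I=\xi g_0I$. This proves the claim. Hence $1\mapsto[g_0]$ defines a map $\mathcal H/\mathcal J\to\mathcal M$.

The module $\mathcal H/\mathcal J$ has as a basis the $E_w$ with $w$ of minimal Coxeter length in $W_*w$. The corresponding alcoves $g_0w$ are exactly those of $\mathcal D$.

The region $\mathcal D$ is a translate of the dominant chamber, and $g_0$ is the alcove at its apex. A minimal gallery from $g_0$ to $g_0w$ therefore stays in $\mathcal D$, and $h$ increases at each thick wall it crosses. By (a), (b) and (1),
$$[g_0]E_w=q^{\ell(w)}[g_0w],\qquad E_w=q^{\ell(w)}b_{g_0w}.\tag{7}$$
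This proves Proposition 2 in these cases.

### Case (IV)

We need a lemma that moves a relation along a wall.

**Lemma 3.** *Let $\mathsf H$ be one of the walls $\alpha_i=0$ or $x_{n-1}=0$. Let $w,w'$ be alcoves on its positive side, with panels on $\mathsf H$ of types $s,s'$. If $\mathsf H$ is $x_{n-1}=0$, assume $w,w'\in\mathcal D^-$. Then*
$$Y_wE_sY_w^{-1}=Y_{w'}E_{s'}Y_{w'}^{-1}.$$

*Proof.* We first find a translate $y$ of $w$ along $\mathsf H$ that lies on the negative side of every thick wall separating $w$ from $w'$.

If $\mathsf H$ is $\alpha_i=0$, translate far along a lattice vector of $\mathsf H$ on which all other positive roots are negative.

If $\mathsf H$ is $x_{n-1}=0$, translate far along $-(n-2,\dots,1,0,0)$. All positive roots except $\epsilon_{n-1}$, $\epsilon_n$ and $\epsilon_{n-1}\pm\epsilon_n$ are negative on this vector. No wall of these four roots separates $w$ from $w'$, because both panels lie in $\{x_{n-1}=0,\ -1<x_n<0\}$.

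Along a minimal gallery from $w$ to $w'$, crossing a thick wall now increases $h$ exactly when it moves away from $y$. So $Y_w^{-1}Y_{w'}$ is a scalar multiple of $E_{y^{-1}w}^{-1}E_{y^{-1}w'}$.

The panel of $y$ on $\mathsf H$ has type $s$. Hence $sy^{-1}w'=y^{-1}w's'$, and this element is longer than $y^{-1}w'$ because $\mathsf H$ does not separate $y$ from $w'$. Therefore $E_sE_{y^{-1}w'}=E_{y^{-1}w'}E_{s'}$. Likewise $E_s$ commutes with $E_{y^{-1}w}$. The lemma follows. ∎

Comparing with the alcove $1$ gives
$$Y_wE_s=E_iY_w\quad\text{if }\alpha_i>0\text{ on }wC\text{ and the }s\text{-panel of }w\text{ lies on }\alpha_i=0.\tag{8}$$
For $i=n$ we must have $s=s_n$, since $s_n$ is not conjugate to another simple reflection. Taking $w=e$ in (8) shows that $X$ commutes with $E_1,\dots,E_{n-2}$.

**The relations hold in $\mathcal M$.** The regions $\mathcal D^\pm$ are convex. By (a), (b) and (1), there is $\mathbf m\in\mathcal M$ such that
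$$[w]=\mathbf mY_w\quad(w\in\mathcal D^-),\qquad [w]=[1]Y_w\quad(w\in\mathcal D^+).$$

The $q+1$ cosets in $K_{s_n}/I$ correspond to the half-edges at the vertex $0$. Of these, $q-1$ form the $T_0$-orbit of $(0,\frac12)$. The other two are $(-\frac12,0)$ and the image of $(-1,-\frac12)$ under $\tau^{-1}$. Summing over these cosets gives
$$[s_n](E_n+1)=z^{-1}[e](E_n+1)=(q-1)[1]+[s_n]+z^{-1}[e].$$
Now $[s_n]=q\,\mathbf mE_n^{-1}$ and $z^{-1}[e]=\mathbf mX$. Also $qE_n^{-1}(E_n+1)=E_n+1$. We obtain
$$\mathbf m(1-X)(E_n+1)=0,\qquad [1]=\mathbf m\,\frac{q-X}{q-1}.$$
In particular $[w]=\mathbf mb_w$ for all $w\in\mathcal D$.

Rule (c) gives
$$[s_n](E_i+1)=0\ \ (1\le i\le n-2),\qquad[1](E_{n-1}+1)=0,\qquad[s_ns_{n-1}](E_n+1)=0.$$
Here $E_i$ commutes with $E_n$, and $Y_{s_ns_{n-1}}=q^2E_n^{-1}E_{n-1}^{-1}$. So $\mathbf m$ kills the remaining generators in (2). Thus $1\mapsto\mathbf m$ defines a map $\mathcal H/\mathcal J\to\mathcal M$ sending the $b_w$ to a basis.

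**The $b_w$ span $\mathcal H/\mathcal J$.** Their span contains the class of a unit. So it suffices to show that each $b_wE_s$ lies in the span.

If $w$ and $ws$ lie in the same region $\mathcal D^\pm$, this follows from (1) and the quadratic relations. Otherwise the $s$-panel of $w$ lies on a boundary wall of its region, and there are three possibilities.

*The wall is $\alpha_i=0$*, with $i\le n-1$ for $\mathcal D^+$ or $i\le n-2$ for $\mathcal D^-$. Then $b_w(E_s+1)\in\mathcal J$, by (8) and the first two kinds of generators in (2).

*The wall is $x_{n-1}=0$ and $w\in\mathcal D^-$.* Lemma 3 with $w'=s_ns_{n-1}$ and the last generator in (2) give $b_w(E_s+1)\in\mathcal J$.

*The wall is $x_n=0$ or $x_n=-1$.* The alcoves concerned come in triples $w,\ ws_n,\ ew$, where $w\in\mathcal D^+$ has a panel on $x_n=0$. For all three the reflection is $s=s_n$. By (8), $Y_w$ commutes with $E_n$. Hence
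$$\mathrm{span}(b_w,b_{ws_n},b_{ew})=\mathrm{span}(q-X,\ E_n^{-1},\ X)\,Y_w=\mathrm{span}(1,E_n,X)\,Y_w.$$
Modulo $\mathcal J$, this space is stable under right multiplication by $E_n$, because $XE_n\equiv E_n+1-X$.

This proves Proposition 2 and Theorem B. ∎

*Proof of Theorem C.* By Theorem B, the dimension is $1$ if $\mathcal Jv_0=0$, and $0$ otherwise. In cases (I) and (IV), $\mathcal Jv_0=0$ always holds. In case (II) it never holds, and there $\Lambda=1=\Omega\circ N_{L/F}$. In case (III) it holds exactly when $\Lambda(\xi)=-\omega$, that is, when $\Lambda\ne\Omega\circ N_{L/F}$.

By (1), $Y_wv_0=\kappa(w)q^{-h(w)}v_0$. In particular $Xv_0=q\omega z^{-1}v_0$. Theorem B now gives the formula for $B$, and the test vector statements follow from it. ∎

## 6. Proof of Theorem D

We use Macdonald's Poincaré series in types $B_m$ and $\widetilde C_m$ [Ma]. In $\mathbb R^m$, give weight $t$ to the walls $x_i\pm x_j\in\mathbb Z$, weight $t_1$ to the walls $x_i\in\mathbb Z$, and weight $t_2$ to the thin walls. Give an alcove the product of the weights of the walls separating it from $C$. The total weights of the finite Weyl group and of the set of dominant alcoves are, respectively,
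$$[m]_t!\prod_{i=0}^{m-1}(1+t_1t^i)\qquad\text{and}\qquad S_m(t_1,t_2)=\prod_{i=0}^{m-1}\frac{1+t_2t^i}{1-t_1t_2t^{m-1+i}}.\tag{9}$$

### Part 1

On $Z_w=g_0IwIg_0^{-1}$, the matrix coefficient in the integral is constant, with value $q^{-\ell(w)}\langle E_wv,v'\rangle$.

The set $Z_w$ is stable under conjugation by $(\mathfrak o^\times)^{n-1}\subset M$. This group centralizes $T$ and scales $y_1,\dots,y_{n-1}$ by independent units. Since $\int_{\mathfrak o^\times}\psi(uy)\,du=0$ for $y\notin\mathfrak o$, averaging gives
$$\int_{TU(k)\cap Z_w}\chi^{-1}=\int_{R\cap Z_w}\chi^{-1}\qquad(k\ge0).$$

The set $R\cap Z_w$ is a union of cosets $\rho(R\cap I_{g_0})$, one for each coset $\rho g_0I$ contained in $g_0IwI$. So the last integral is $V_0$ times the complex conjugate of the coefficient of $[g_0]$ in $[g_0]E_w$.

Write $w=w_1w_2$ with $w_1\in W_*$ and $w_2$ minimal in its coset. By (7),
$$[g_0]E_w=\varepsilon(E_{w_1})\,q^{\ell(w_2)}[g_0w_2].$$
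The coefficient is therefore the real number $\varepsilon(E_w)$ if $w\in W_*$, and $0$ otherwise. Absolute convergence allows us to sum over $w$, and we get
$$\mathcal P(\pi(g_0)v,\pi(g_0)v')=V_0\sum_{w\in W_*}q^{-\ell(w)}\varepsilon(E_w)\langle E_wv,v'\rangle.$$

The element $\sum_{w\in W_*}q^{-\ell(w)}\varepsilon(E_w)E_w$ is the self-adjoint idempotent of $\varepsilon$, multiplied by $\sum_{w\in W_*}q^{-\ell(w)}\varepsilon(E_w)^2$. This last sum is $\Pi_j$, by the first formula in (9) with $t_1=t^j$. This proves part 1, and also part 2 in cases (I) and (III).

### Part 2 in case (IV)

Put $S^\pm=\sum_{w\in\mathcal D^\pm}t^{h(w)}$. Thus $S^+=S_n(t,1)$.

**Lemma 4.** $\displaystyle S^-=\frac{(1-t^n)^2}{t^n(1-t)}\,S^+$.

*Proof.* Let $\Sigma$ be the sum of $t^{h}$ over the alcoves in the region
$$x_1>\dots>x_{n-1}>0,\qquad 0<x_n<\tfrac12.$$
The maps $x_n\mapsto-x_n$ and $x_n\mapsto x_n-1$ carry this region onto the two halves of $\mathcal D^-$. Each lowers $h$ by one. So $S^-=2q\Sigma$.

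Cut the region by the cubes $\lfloor2x_i\rfloor=k_i$, where $k_1\ge\dots\ge k_{n-1}\ge k_n=0$. The alcoves in a full cube correspond to the orderings of the $n$ numbers $\|x_i\|=\mathrm{dist}(x_i,\mathbb Z)$.

For $i<j$, exactly one wall $x_i\pm x_j\in\mathbb Z$ meets the interior of the cube, namely $\|x_i\|=\|x_j\|$. The quantity $\lfloor x_i-x_j\rfloor+\lfloor x_i+x_j\rfloor$ equals $k_i$ on its positive side and $k_i-1$ on its negative side.

Move slightly from the centre of the cube in the direction $(n,\dots,1)$. This gives a reference alcove on the positive side of all these walls. On the cube we therefore have
$$h=h_k-\mathrm{inv},\qquad h_k=\sum_{i<n}\big(\lfloor k_i/2\rfloor+(n-i)k_i\big),$$
where $\mathrm{inv}$ counts inversions relative to the reference ordering.

Group the indices $i<n$ into blocks with equal $k_i$, of sizes $m_1,m_2,\dots$. Each block is consecutive in the reference ordering. The conditions $x_1>\dots>x_{n-1}$ say that there are no inversions within a block. So the cube contributes
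$$t^{h_k}\,\frac{[n]_q!}{\prod_l[m_l]_q!}$$
to $\Sigma$.

Now apply the same count in $\mathbb R^{n-1}$ to $S_{n-1}(t^2,t)$. There a dominant alcove has weight $t^{h+\sum_i\lfloor2x_i\rfloor}$, with $h$ computed in rank $n-1$. The cube $(k_1,\dots,k_{n-1})$ contributes $t^{h_k}[n-1]_q!/\prod_l[m_l]_q!$. Hence $\Sigma=[n]_q\,S_{n-1}(t^2,t)$.

By (9), $S_{n-1}(t^2,t)=\frac12(1-t^n)S^+$. Since $q[n]_q=t^{-n}(1-t^n)/(1-t)$, the lemma follows. ∎

Normalize $\beta$ and $B$ as in Theorem C, and normalize Haar measure on $G$ by $\mathrm{vol}(I)=1$. We have $h(g_0)=-n$. By Lemma 1,
$$\mathrm{vol}(R\cap I_w)=\begin{cases}V_0\,t^{h(w)+n}&w\in\mathcal D^-,\\ V_0\,t^{h(w)+n}/(1-t)&w\in\mathcal D^+.\end{cases}\tag{10}$$
Since $|z|=1$, we have $(1-t^n)^2+t^n|1-\omega z|^2=|1-\omega zt^n|^2$. Theorem C, (10) and Lemma 4 now give
$$\|B\|^2:=\int_{R\backslash G}|B|^2=\frac{t^{-n}}{V_0}\Big(S^-+\frac{|1-\omega z|^2}{1-t}S^+\Big)=\frac{S^+\,|1-\omega zt^n|^2}{V_0\,t^{2n}(1-t)}.\tag{11}$$

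Let $v=g_0v_0$ and $\varphi(g)=\langle gv_0,v\rangle$. We will evaluate $\int_G\varphi\overline B$ in two ways. First we check that it converges absolutely.

The Steinberg representation is square integrable, so its matrix coefficients are Harish-Chandra Schwartz functions. For any such function $\varphi'$, Harish-Chandra's estimate [W1, §II.4] gives
$$\int_U|\varphi'(um)|\,du\ll\delta_{MU}(m)^{1/2}\,\Xi^M(m)\qquad(m\in M).$$
Here $\Xi^M(m)\ll(1+D)q^{-D/2}$, where $D$ is the distance by which the $G_1$-component of $m$ moves the vertex $0$.

Let $w\in\mathcal D\cap\varpi^\lambda W$. Then $\lambda_1\ge\dots\ge\lambda_n\ge-1$ and $\lambda_{n-1}\ge0$. For $m\in\tau^jT_0\varpi^\lambda$ we have $\delta_{MU}(m)\le q^{-\lambda_1}$. Projecting to the core shows that $D\ge|j|-1$. Summing over $j$ gives
$$\int_R|\varphi(\rho w)|\,d\rho\ll q^{-\lambda_1/2}.$$
This bound is summable over $w\in\mathcal D$. The ratio $|B(w)|/\mathrm{vol}(R\cap I_w)$ is bounded, by (10). Hence $\int_G|\varphi B|<\infty$.

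The same estimate shows that every matrix coefficient is integrable over $R$. So $\mathcal P(\cdot,v)$ is an absolutely convergent integral over $R$, and is a Bessel functional. By Theorem C it equals $C_0\beta$ for some constant $C_0$. Integrating first over $R$ gives
$$\int_G\varphi\overline B=C_0\|B\|^2.$$

On the other hand, $\varphi$ equals $\kappa(w)q^{-\ell(w)}$ on $g_0IwI$, and the integral of $B$ over this set is $\beta(g_0E_wv_0)=\kappa(w)B(g_0)$. Therefore
$$\int_G\varphi\overline B=\overline{B(g_0)}\sum_{w\in\widetilde W}t^{\ell(w)}=\overline{B(g_0)}\,\Pi_1S^+.$$
Finally $|B(g_0)|^2=t^{-2n}$, so (11) gives
$$\mathcal P(v,v)=C_0B(g_0)=\frac{t^{-2n}\,\Pi_1S^+}{\|B\|^2}=V_0\,\Pi_1\,\frac{1-t}{|1-\omega zt^n|^2}.$$
This completes the proof of Theorem D. ∎

## References

* [AGRS] A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann, *Multiplicity one theorems*, Ann. of Math. 172 (2010).
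* [BBF] B. Brubaker, D. Bump, S. Friedberg, *Matrix coefficients and Iwahori–Hecke algebra modules*, arXiv:1507.07572.
* [BFF] D. Bump, S. Friedberg, M. Furusawa, *Explicit formulas for the Waldspurger and Bessel models*, Israel J. Math. 102 (1997).
* [Bo] A. Borel, *Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup*, Invent. Math. 35 (1976).
* [CaS] W. Casselman, J. Shalika, *The unramified principal series of p-adic groups II*, Compositio Math. 41 (1980).
* [CS] K. Y. Chan, G. Savin, *Iwahori component of Bessel model spaces*, arXiv:1806.04125.
* [DPSS] M. Dickson, A. Pitale, A. Saha, R. Schmidt, *Explicit refinements of Böcherer's conjecture for Siegel modular forms of squarefree level*, arXiv:1512.07204.
* [FM] M. Furusawa, K. Morimoto, *On the Gross–Prasad conjecture with its refinement for (SO(5), SO(2)) and the generalized Böcherer conjecture*, arXiv:2205.09503.
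* [FMP] D. File, K. Martin, A. Pitale, *Test vectors and central L-values for GL(2)*, Algebra Number Theory 11 (2017).
* [Ga] R. Ganapathy, *The local Langlands correspondence for GSp₄ over local function fields*, Amer. J. Math. 137 (2015).
* [GGP] W. T. Gan, B. Gross, D. Prasad, *Symplectic local root numbers, central critical L-values, and restriction problems in the representation theory of classical groups*, Astérisque 346 (2012).
* [HY] M.-L. Hsieh, S. Yamana, *Bessel periods and anticyclotomic p-adic spinor L-functions*, arXiv:1810.03231.
* [Li] Y. Liu, *Refined global Gan–Gross–Prasad conjecture for Bessel periods*, J. Reine Angew. Math. 717 (2016).
* [Ma] I. G. Macdonald, *The Poincaré series of a Coxeter group*, Math. Ann. 199 (1972).
* [MW] C. Mœglin, J.-L. Waldspurger, *La conjecture locale de Gross–Prasad pour les groupes spéciaux orthogonaux: le cas général*, Astérisque 347 (2012).
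* [Pi] A. Pitale, *Steinberg representation of GSp(4): Bessel models and integral representation of L-functions*, arXiv:0909.4273.
* [PS] A. Pitale, R. Schmidt, *Bessel models for GSp(4): Siegel vectors of square-free level*, arXiv:1207.3119.
* [PSS] A. Pitale, A. Saha, R. Schmidt, *Simple supercuspidal representations of GSp₄ and test vectors*, arXiv:2302.05148.
* [PT] D. Prasad, R. Takloo-Bighash, *Bessel models for GSp(4)*, arXiv:0712.2092.
* [Ra] A. Ram, *Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux*, Pure Appl. Math. Q. 2 (2006).
* [RS1] B. Roberts, R. Schmidt, *Local Newforms for GSp(4)*, Lecture Notes in Math. 1918, Springer, 2007.
* [RS2] B. Roberts, R. Schmidt, *Some results on Bessel functionals for GSp(4)*, Doc. Math. 21 (2016).
* [Sa] A. Saha, *L-functions for holomorphic forms on GSp(4)×GL(2) and their special values*, Int. Math. Res. Not. (2009).
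* [Su] T. Sugano, *On holomorphic cusp forms on quaternion unitary groups of degree 2*, J. Fac. Sci. Univ. Tokyo 31 (1984).
* [W1] J.-L. Waldspurger, *La formule de Plancherel pour les groupes p-adiques, d'après Harish-Chandra*, J. Inst. Math. Jussieu 2 (2003).
* [W2] J.-L. Waldspurger, *Une formule intégrale reliée à la conjecture locale de Gross–Prasad, 2e partie: extension aux représentations tempérées*, Astérisque 346 (2012).
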